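\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cZ}{\mathcal{Z}}

\title{On the rate of convergence to equilibrium\\ of stochastic vortices with arbitrary intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ stochastic point vortices in the plane, in self-similar variables. Fontbona and Jourdain proved exponential convergence to equilibrium when the vorticities have one sign or when $n=2$. We prove it for every $n$ and all real vorticities. The convergence holds in total variation, in entropy and in all Wasserstein distances, with a common speed $(1+t)^me^{-\lambda t}$ which cannot be improved. The limit is Gaussian exactly when the vorticities are equal. We then ask whether $\lambda$ always has the value $1/2$ of non-interacting particles. It does for two vortices, and we also determine $m$ in that case. It does not for three: when the inverses of the vorticities add up to zero, $\lambda=O(\nu\ln(1/\nu))$ as the viscosity $\nu$ vanishes. On the other hand, $\lambda$ is bounded below uniformly in $\nu$ for vorticities of one sign, and uniformly in $n$ for weak mean-field interactions of arbitrary signs.
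\end{abstract}

\section{Introduction}
Given $n\geq2$, a viscosity $\nu>0$ and real vorticities $a=(a_1,\dots,a_n)$, consider the system
\begin{equation}\label{X}
dX^i_t=\sqrt{2\nu}\,dW^i_t+\sum_{j\neq i}a_jK(X^i_t-X^j_t)\,dt,\qquad 1\leq i\leq n,
\end{equation}
where $K(x)=x^\perp/(2\pi|x|^2)$ and the $W^i$ are independent planar Brownian motions. The initial condition is independent of the noise and lies in $\cZ=\{z\in(\R^2)^n: z_i\neq z_j\text{ for }i\neq j\}$. There is a unique strong solution, and it never leaves $\cZ$ \cite{O85}.

Under mean-field scaling, \eqref{X} approximates the two dimensional Navier--Stokes equation (see \cite{FHM,FW}), whose solutions become Gaussian in self-similar variables by a theorem of Gallay and Wayne \cite{GW}. Fontbona and Jourdain \cite{FJ} applied the same change of variables to the particles. The process $Z_t=e^{-t/2}X_{e^t-1}$ satisfies
\begin{equation}\label{Z}
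dZ_t=\sqrt{2\nu}\,dB_t+\big(b(Z_t)-\tfrac12Z_t\big)dt,\qquad b_i(z)=\sum_{j\neq i}a_jK(z_i-z_j),
\end{equation}
for a Brownian motion $B$ in $\R^{2n}$. They proved that $Z$ is exponentially ergodic when the $a_i$ have one sign, with a rate depending on $n$, $\nu$ and $a$. For equal vorticities, they showed that the limit is Gaussian and that the entropy decays like $e^{-t}$. Their Theorem 3.3 allows different signs when $n=2$. Under an entropy condition on the initial law, it gives exponential convergence in Wasserstein distances, at an unspecified rate, to a limit which is not Gaussian if $a_1\neq a_2$.

The case of $n\geq3$ vortices with different signs was left open in \cite{FJ}, and we know of no later treatment. Self-similar variables are used in \cite{RS}, and signed vorticities in \cite{FW}, to compare the particles with their mean-field limit. Exponential mixing of singular particle systems is obtained in \cite{MNR}, for another kind of noise and under a Lyapunov assumption.

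The paper is organized as follows. Section \ref{general} treats every $n$ and every $a$, without any entropy condition. The invariant law is that of $X_1$ when all the vortices start from the origin, and it is Gaussian only for equal vorticities. We show that the exact speed of convergence is $(1+t)^me^{-\lambda t}$ for some $\lambda\in(0,1/2]$. The analytic input is Osada's heat kernel estimate, which \cite{FJ} uses to obtain positive and bounded densities.

The case of equal vorticities suggests that $\lambda=1/2$ always, and the rest of the paper examines this statement. Section \ref{two} proves it for $n=2$, which gives the optimal form of the theorem of \cite{FJ}. Section \ref{lower} gives lower bounds on $\lambda$ that are uniform in $n$ or in $\nu$. Section \ref{three} disproves the statement for every $n\geq3$, by showing that $\lambda$ can be arbitrarily small. The obstruction comes from the self-similarly expanding triangles of Gr\"obli \cite{Gr}. Their stability has been studied for the Euler equation in \cite{Zb} and for the Navier--Stokes equation in \cite{DT}, and small random perturbations of the corresponding collapse are considered in \cite{GRV}. To our knowledge, their effect on the spectrum of \eqref{Z} has not been observed before.

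\subsection*{Notation}
\begin{itemize}
\item Dividing the positions by $\sqrt\nu$ replaces $(\nu,a)$ by $(1,a/\nu)$. \emph{We therefore take $\nu=1$ in the proofs}, except in that of Lemma \ref{loops}. Then $Z$ has generator $L=\Delta+(b-z/2)\cdot\nabla$. Its semigroup is $P_t$, and $P_t(z,\cdot)$ is the law of $Z_t$ started from $z$.
\item The field $b$ is divergence free and satisfies
\begin{equation}\label{bz}
\sum_ia_ib_i=0,\qquad\sum_ia_iz_i\cdot b_i=0,\qquad b\cdot z=\sum_{i<j}(a_j-a_i)\phi_{ij},\quad\text{where }\phi_{ij}=\frac{z_i^\perp\cdot z_j}{2\pi|z_i-z_j|^2}.
\end{equation}
\item $W_\alpha$ is the Wasserstein distance of order $\alpha\geq1$, and $\Ent(\cdot|\cdot)$ is the relative entropy.
\item $\gamma_\beta$ is the probability measure on $\R^{2n}$ proportional to $e^{-\beta|z|^2/4}dz$, and $\gamma=\gamma_1$. The Poincar\'e inequality reads $\Var_\gamma(u)\leq2\int|\nabla u|^2d\gamma$.
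\end{itemize}

\section{Case of arbitrary vorticities}\label{general}
We rely on the following result of Osada (\cite{O87}, Theorem 2 and Example 2; see also \cite{QX}). The solution of \eqref{X} has a transition density $\rho_t(x,y)$ which extends continuously to $(0,\infty)\times\R^{2n}\times\R^{2n}$, and there is $c\geq2$ such that
\begin{equation}\label{gauss}
c^{-1}t^{-n}e^{-c|x-y|^2/t}\leq\rho_t(x,y)\leq c\,t^{-n}e^{-|x-y|^2/(ct)}.
\end{equation}
For each $t>0$, the constant $c$ and the modulus of continuity of $\rho_t$ are locally uniform in $a$. This last fact is only used in Remark \ref{more}.

\begin{thm}\label{main}
Let $n\geq2$, $\nu>0$ and $a\in\R^n$.
\begin{enumerate}
\item The process $Z$ has a unique invariant law $\mu_\infty$. Its density is $p_\infty=\rho_1(0,\cdot)$.
\item There are $\lambda\in(0,1/2]$ and an integer $m\geq0$, depending only on $a/\nu$, with the following property. Set $r(t)=(1+t)^me^{-\lambda t}$, and let $d_t(z)$ be any one of
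\[
\|P_t(z,\cdot)-\mu_\infty\|_{TV},\qquad \Ent(P_t(z,\cdot)|\mu_\infty)^{1/2},\qquad W_\alpha(P_t(z,\cdot),\mu_\infty)\quad(1\leq\alpha<\infty).
\]
Then there is $C$ such that, for all $t\geq1$ and $z\in\cZ$,
\begin{equation}\label{speed}
d_t(z)\leq C(1+|z|)\,r(t)\qquad\text{and}\qquad\Big(\int d_t^2\,d\mu_\infty\Big)^{1/2}\geq C^{-1}r(t).
\end{equation}
\item The law $\mu_\infty$ is Gaussian if and only if $a_1=\dots=a_n$.
\end{enumerate}
\end{thm}

By convexity, we obtain the following statement for random initial conditions in the original variables.

\begin{cor}
Let $\mu_s$ be the law of $X_s/\sqrt{1+s}$. For $s\geq2$ and $\alpha\geq1$,
\[
W_\alpha(\mu_s,\mu_\infty)\leq C\big(1+\E|X_0|^\alpha\big)^{1/\alpha}\frac{(\ln s)^m}{s^{\lambda}},\qquad \Ent(\mu_s|\mu_\infty)\leq C\big(1+\E|X_0|^2\big)\frac{(\ln s)^{2m}}{s^{2\lambda}}.
\]
\end{cor}

\subsection{Convergence to equilibrium}
In this subsection $\|\cdot\|_q$ is the norm of $L^q(\mu_\infty)$ and $\Pi u=\int u\,d\mu_\infty$. We first deduce the theorem from Lemmas \ref{Lq} and \ref{transport} below.

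\begin{proof}[Proof of Theorem \ref{main}]
\emph{The invariant law.} The homogeneity of $K$ gives $\rho_{R^2t}(Rx,Ry)=R^{-2n}\rho_t(x,y)$. This identity and the Chapman--Kolmogorov equation extend by continuity to all starting points. The transition density of $Z$ is thus
\begin{equation}\label{pt}
p_t(z,y)=e^{nt}\rho_{e^t-1}(z,e^{t/2}y)=\rho_{1-e^{-t}}(e^{-t/2}z,y),
\end{equation}
and we use this formula to define $P_t$ on all of $\R^{2n}$. We have
\[
\int\rho_1(0,z)p_t(z,y)dz=e^{nt}\rho_{e^t}(0,e^{t/2}y)=\rho_1(0,y),
\]
so $p_\infty$ is invariant. By \eqref{pt} and Scheff\'e's lemma, $p_t(z,\cdot)\to p_\infty$ in $L^1$, which gives uniqueness. In particular $\mu_\infty$ is invariant under simultaneous rotation of the vortices, hence centred.

\emph{Definition of $\lambda$ and $m$.} The $P_t$ form a strongly continuous contraction semigroup on $L^2(\mu_\infty)$, with kernel $k_t(z,y)=p_t(z,y)/p_\infty(y)>0$. By Lemma \ref{Lq} and \eqref{gauss}, $P_T$ is Hilbert--Schmidt for large $T$. It therefore attains its norm on the functions of mean zero, and this norm is less than $1$ by the strict form of Jensen's inequality.

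For an eventually compact semigroup, the spectrum of the generator consists of eigenvalues of finite algebraic multiplicity, with finitely many in each right half-plane. The spectral projections onto these govern the long-time behaviour (\cite{EN}, Corollary V.3.2). Write $-\zeta$ for the non-zero eigenvalues. Let $\lambda=\min\re\zeta>0$, and let $m+1$ be the size of the largest Jordan block with $\re\zeta=\lambda$. By \eqref{bz}, the coordinates of $\sum a_iz_i$ (of $\sum z_i$ if $a=0$) are eigenfunctions with $\zeta=1/2$. So $\lambda$ is well defined, $\lambda\leq1/2$, and
\begin{equation}\label{L2}
\|P_t-\Pi\|_{2\to2}\leq Cr(t),\qquad t\geq0.
\end{equation}

\emph{Upper bound.} Fix $q\geq2$ and put $t_z=T+\ln(1+|z|^2)$, with $T$ large. By Lemma \ref{Lq}, $\|k_{t_z}(z,\cdot)\|_2\leq C$ and $P_T^*$ maps $L^2$ into $L^q$. For $t\geq t_z+T$,
\[
\|k_t(z,\cdot)-1\|_q=\|P^*_T(P^*_{t-t_z-T}-\Pi)k_{t_z}(z,\cdot)\|_q\leq Ce^{\lambda t_z}r(t)\leq C(1+|z|)r(t).
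\]
This bounds the total variation and the entropy, since $\Ent(h\mu_\infty|\mu_\infty)\leq\|h-1\|_2^2$. It also bounds $W_\alpha$, by Lemma \ref{transport}.

For $1\leq t\leq t_z+T$, \eqref{gauss} and \eqref{pt} give $\ln k_t(z,y)\leq C+c|y|^2$. They also show that the moment of order $\alpha$ of $P_t(z,\cdot)$ is at most $C(1+e^{-t/2}|z|)^\alpha$. Hence
\[
d_t(z)\leq C(1+e^{-t/2}|z|)\leq C(1+|z|)e^{-t/2}\leq C(1+|z|)r(t).
\]

\emph{Lower bound.} Let $\mathcal P$ be the spectral projection for an eigenvalue which realises $(\lambda,m)$. Its range is finite dimensional, so $\mathcal P$ maps the dense subspace $C_c^\infty$ onto it. Choose $g\in C_c^\infty$ such that $\mathcal Pg$ generates a Jordan chain of length $m+1$. Then
\[
r(t)\leq C\|P_t\mathcal Pg\|_2\leq C\|P_tg-\Pi g\|_2 .
\]
As $g$ is bounded and Lipschitz, $|P_tg(z)-\Pi g|\leq Cd_t(z)$ for each choice of $d_t$. For the entropy we use Pinsker's inequality here.

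\emph{Gaussian limits.} For equal vorticities, $\gamma$ is invariant (\cite{FJ}, Proposition 2.4). Conversely, suppose that $p_\infty$ is proportional to $e^{-z\cdot Sz/2}$ with $S$ symmetric positive definite. On $\cZ$, the stationary Fokker--Planck equation becomes
\[
\big(|Sz|^2-\tfrac12z\cdot Sz\big)+\big(n-\Tr S+b(z)\cdot Sz\big)=0 .
\]
The two brackets are homogeneous of degrees $2$ and $0$, so both vanish. The first gives $S=\frac12\mathrm{Id}$, and the second then gives $b\cdot z=0$. Let $z_i$ tend to $z_j\neq0$ along $z_j^\perp$, the other points being fixed and distinct. Then $\phi_{ij}$ is the only unbounded function in the last sum of \eqref{bz}, so $a_i=a_j$.
\end{proof}

\begin{lem}\label{Lq}
Let $1<p<q<\infty$. For $T$ large enough, $P_T$ and $P_T^*$ are bounded from $L^p(\mu_\infty)$ to $L^q(\mu_\infty)$, and
\[
\|k_t(z,\cdot)\|_q\leq C\exp(Ce^{-t}|z|^2),\qquad t\geq T,\ z\in\R^{2n}.
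\]
\end{lem}
\begin{proof}
Let $t\geq1$ and $\theta=1/(4c^2)$. Since $k_t(z,y)\leq Ce^{c|y|^2}$,
\[
\int k_t(z,\cdot)^{1+\theta}d\mu_\infty\leq C\int e^{c\theta|y|^2-|y-e^{-t/2}z|^2/c}dy\leq C\exp(Ce^{-t}|z|^2).
\]
With $q_0=1+1/\theta$, H\"older's inequality gives $|P_tu(z)|\leq C\|u\|_{q_0}\exp(Ce^{-t}|z|^2)$. So $P_t$ maps $L^{q_0}$ into $L^{2q_0}$ for large $t$.

Now $P_t$ is a contraction of $L^1$ and of $L^\infty$. By interpolation, each application of $P_t$ multiplies $1-1/p$ by a fixed factor greater than $1$ when $p\leq q_0$, and doubles $p$ when $p\geq q_0$. Iteration proves the claim for $P_T$, and duality proves it for $P_T^*$. The last claim follows from $k_{t+T}(z,\cdot)=P_T^*k_t(z,\cdot)$ and the bound in $L^{1+\theta}$.
\end{proof}

\begin{lem}\label{transport}
For each $\alpha\geq2$ there are $q<\infty$ and $C$ such that $W_\alpha(h\mu_\infty,\mu_\infty)\leq C\|h-1\|_q$ for every probability measure $h\mu_\infty$.
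\end{lem}
\begin{proof}
We first show that $p_\infty(Ry)\leq Cp_\infty(y)$ for $R>1$. Put $s=R^{-2}$ and $\delta=s(1-s)/c^2$. By \eqref{gauss}, $\rho_\delta(0,\cdot)\leq Cs^{-n}\rho_{1-s+\delta}(0,\cdot)$. Integrating against $\rho_{s-\delta}(\cdot,y)$ gives $\rho_s(0,y)\leq Cs^{-n}\rho_1(0,y)$, and the left side equals $s^{-n}p_\infty(Ry)$.

Use this bound for $R\in[s,2cs]$ and \eqref{gauss} for $R\geq2cs$. For unit vectors $\omega$ and fixed $k\geq0$, we get
\begin{equation}\label{tail}
\int_s^\infty R^kp_\infty(R\omega)dR\leq Cs^{k+1}p_\infty(s\omega),\qquad s\geq1/2 .
\end{equation}

Let $1<p<\alpha'=\alpha/(\alpha-1)$. Let $\varphi\in C_c^\infty$, and let $\bar\varphi$ be its average on the unit ball. For $1/2\leq s_0\leq1\leq R$,
\[
|\varphi(R\omega)-\bar\varphi|^p\leq C|\varphi(s_0\omega)-\bar\varphi|^p+CR^{p-1}\int_{1/2}^R|\nabla\varphi(s\omega)|^pds .
\]
Average over $s_0$ and integrate against $p_\infty(R\omega)R^{2n-1}dR\,d\omega$. The Poincar\'e inequality on the unit ball, \eqref{tail} and H\"older's inequality give
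\[
\|\varphi-\bar\varphi\|_p\leq C\|(1+|y|)\nabla\varphi\|_p\leq C\|\nabla\varphi\|_{\alpha'} .
\]

We conclude by a known comparison of $W_\alpha$ with a dual Sobolev norm (see \cite{Le}). Let $q=p/(p-1)$. By the Hahn--Banach theorem, there is a vector field $F$ with $\|F\|_\alpha\leq C\|h-1\|_q$ and $\int(h-1)\varphi\,d\mu_\infty=\int F\cdot\nabla\varphi\,d\mu_\infty$ for all $\varphi$. The measures $(1-s+sh)\mu_\infty$, $s\in[0,1]$, solve the continuity equation with velocity $F/(1-s+sh)$. The $L^\alpha$ norm of this velocity under the measure at time $s$ is at most $(1-s)^{1/\alpha-1}\|F\|_\alpha$. Theorem 8.3.1 of \cite{AGS} yields $W_\alpha\leq\alpha\|F\|_\alpha$.
\end{proof}

\subsection{An energy inequality for the eigenfunctions}
Call \emph{mode space} a finite dimensional complex space $E$ of continuous functions of polynomial growth which is stable under all the $P_t$. On such a space, $P_t$ is the exponential of a matrix. By interior elliptic regularity, the elements of $E$ are smooth on $\cZ$, and this matrix acts there as $L$.

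Every finite sum $E$ of generalized eigenspaces in $L^2(\mu_\infty)$ is a mode space. Indeed, any $u\in E$ can be written $u=P_tu_t$ with $u_t\in E$ and $\|u_t\|_2\leq Ce^{Ct}$. By Lemma \ref{Lq}, $z\mapsto k_t(z,\cdot)$ is continuous into $L^2(\mu_\infty)$ for large $t$, so $u$ is continuous. The choice $t=t_z$ gives polynomial growth.

\begin{lem}\label{energy}
Let $u$ belong to a mode space and let $0<\beta\leq1$. Then $u\in H^1(\gamma_\beta)$ and
\[
\re\int\bar u\,Lu\,d\gamma_\beta\leq-\int|\nabla u|^2d\gamma_\beta+\int U_\beta|u|^2d\gamma_\beta,
\]
where $U_\beta=\frac{n(1-\beta)}2-\frac{\beta(1-\beta)}8|z|^2+\frac\beta4\,b\cdot z$.
\end{lem}
\begin{proof}
Write $L=\Delta-\frac\beta2z\cdot\nabla+V\cdot\nabla$ with $V=b-\frac{1-\beta}2z$. For a Lipschitz function $\chi$ with compact support in $\cZ$, integration by parts gives
\[
\re\int\chi^2\bar uLu\,d\gamma_\beta=\int\Big(-|\nabla(\chi u)|^2+U_\beta|\chi u|^2+\big(|\nabla\chi|^2-\chi V\cdot\nabla\chi\big)|u|^2\Big)d\gamma_\beta .
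\]
Take for $\chi$ a cutoff at distance $1/\varepsilon$ from the origin, multiplied by $\prod_{i<j}\eta(|z_i-z_j|)$. Here $\eta(s)$ is $0$ for $s\leq\varepsilon^2$, is $1$ for $s\geq\varepsilon$, and is affine in $\ln s$ in between.

The contribution of $|\nabla\chi|^2$ is $O(1/|\ln\varepsilon|)$. Since $K(z_i-z_j)$ is orthogonal to $z_i-z_j$,
\[
|b\cdot\nabla\eta(|z_i-z_j|)|\leq\frac{C\,1_{\{|z_i-z_j|\leq\varepsilon\}}}{|z_i-z_j|}\sum_{k\neq i,j}\Big(\frac1{|z_i-z_k|}+\frac1{|z_j-z_k|}\Big).
\]
So the contribution of $V\cdot\nabla\chi$ tends to $0$ as well. Therefore $\chi u$ is bounded in $H^1(\gamma_\beta)$ as $\varepsilon\to0$, and we conclude by weak lower semicontinuity.
\end{proof}

To control $b\cdot z$, we use the identity $\operatorname{div}(x/|x|)=1/|x|$ in $\R^2$. After an integration by parts in $z_i$, it gives for $u\in H^1(\gamma_\beta)$
\begin{equation}\label{hardy}
\int\frac{|z|\,|u|^2}{|z_i-z_j|}d\gamma_\beta\leq\int\Big(2|z||u||\nabla u|+\big(1+\tfrac\beta2|z|^2\big)|u|^2\Big)d\gamma_\beta .
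\end{equation}

\section{The exact speed for two particles}\label{two}
\begin{thm}\label{thm2}
Let $n=2$. Then $\lambda=1/2$ for all $a$ and $\nu$. Moreover $m=1$ if $a_1=-a_2\neq0$, and $m=0$ otherwise.
\end{thm}
Thus the speed in \eqref{speed} is exactly $te^{-t/2}$ for a dipole, and $e^{-t/2}$ for any other pair.

\begin{proof}
Let $E$ be the sum of the generalized eigenspaces with $0<\re\zeta\leq1/2$. The pair $(\lambda,m)$ is determined by the action of $P_t$ on $E$. Every $u\in E$ equals $P_tu_t$, where $u_t\in E$ has norm $O(t^ke^{t/2})$ for some $k$.

For $h\in\R^2$ write $\mathbf h=(h,h)$. The field $b$ is invariant under translation by $\mathbf h$, and $B^1+B^2$ is independent of $B^1-B^2$. Hence the solution started from $z+\mathbf h$ has the form $Y_t+(G_t,G_t)+e^{-t/2}\mathbf h$. Here $Y_t$ does not depend on $h$, and $G_t\sim\mathcal N(0,(1-e^{-t})\mathrm{Id})$ is independent of $Y_t$.

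Differentiating the density of $G_t$, we see that the second derivatives in $h$ of $u(z+\mathbf h)=P_tu_t(z+\mathbf h)$ are $O(e^{-t}t^ke^{t/2})$. Letting $t\to\infty$ shows that they vanish, so
\[
u(z+\mathbf h)=u(z)+h\cdot Du(z),\qquad DP_t=e^{-t/2}P_tD\quad\text{on }E,
\]
where $Du$ is continuous with polynomial growth. From $Du=e^{-t/2}P_tDu_t$ and \eqref{L2} we get $\|Du-\Pi Du\|_2=O(t^kr(t))$, so $Du$ is constant. Consequently $E_0=\ker D$ is stable under $P_t$, and $P_t$ acts on $E/E_0$ as multiplication by $e^{-t/2}$.

The elements of $E_0$ are functions of $z_1-z_2$. If $v$ is such a function, then $\int(b\cdot z)|v|^2d\gamma=0$. Indeed $b\cdot z=\frac{a_2-a_1}2K(z_1-z_2)\cdot(z_1+z_2)$, and under $\gamma$ the sum $z_1+z_2$ is centred and independent of $z_1-z_2$. Apply Lemma \ref{energy} with $\beta=1$ to $v=P_tu-\int P_tu\,d\gamma$. With the Poincar\'e inequality, it gives $\Var_\gamma(P_tu)\leq e^{-t}\Var_\gamma(u)$ for $u\in E_0$. Since $\Var_\gamma^{1/2}$ is a norm on $E_0$, we conclude that $\lambda=1/2$ and $m\leq1$.

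If $a_1+a_2\neq0$, the two coordinates of $a_1z_1+a_2z_2$ span a stable complement of $E_0$, so $m=0$. The same holds with $z_1+z_2$ if $a=0$.

If $a_1=-a_2\neq0$, then $X^1_s-X^2_s\sim\mathcal N(x,4s\,\mathrm{Id})$ with $x=z_1-z_2$. Therefore $\E K(X^1_s-X^2_s)=K(x)(1-e^{-|x|^2/(8s)})$, and
\[
\E Z^1_t=e^{-t/2}\Big(z_1+a_2K(x)\int_0^{e^t-1}(1-e^{-|x|^2/(8s)})ds\Big)\sim\frac{a_2x^\perp}{16\pi}\,te^{-t/2}.
\]
As $\mu_\infty$ is centred, the bound on $W_1$ in \eqref{speed} forces $m=1$.
\end{proof}

\section{Uniform lower bounds on the rate}\label{lower}
\subsection{Case of particles with close vorticities}
\begin{prop}\label{close}
There is a universal constant $C_0$ such that, for all $n$, $\nu$ and $a$,
\[
\lambda\geq\frac12-C_0\,\frac n\nu\,\max_{i,j}|a_i-a_j| .
\]
\end{prop}
In the mean-field scaling $a_i=\alpha_i/n$, the rate is thus bounded below independently of $n$ as soon as $\max|\alpha_i-\alpha_j|/\nu$ is below a universal threshold. The $\alpha_i$ may have both signs, or may have a large common part. The proof uses the same kind of two-sided cancellation as \cite{JW}.

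\begin{proof}
Norms are taken in $L^2(\gamma)$ and constants are universal. Let $Lu=-\zeta u$ with $u\neq0$ and $\re\zeta=\lambda$, and put $v=u-\int u\,d\gamma$. Lemma \ref{energy} and \eqref{bz} give
\[
\lambda\|v\|^2\geq\|\nabla v\|^2-\frac14\sum_{i<j}(a_j-a_i)\int\phi_{ij}|v|^2d\gamma .
\]
By the Poincar\'e inequality, it suffices to prove that
\begin{equation}\label{form}
\sum_{i<j}\Big|\int\phi_{ij}|v|^2d\gamma\Big|\leq Cn\|\nabla v\|^2 .
\end{equation}

Let $\nabla_{ij}$ be the gradient in $(z_i,z_j)$. Apply \eqref{hardy} in these four variables only, together with the bound $\||z|f\|\leq C(\|f\|+\|\nabla f\|)$ on $\R^4$. This gives
\begin{equation}\label{pair}
\int|\phi_{ij}||f|^2d\gamma\leq C\big(\|f\|^2+\|\nabla_{ij}f\|^2\big).
\end{equation}
By reflection symmetry, the Gaussian integral of $\phi_{ij}$ in $z_i$ alone is zero, and so is its integral in $z_j$ alone.

Let $v=\sum_{S\neq\emptyset}v_S$ be the Hoeffding decomposition: $v_S$ depends on $(z_k)_{k\in S}$ and has mean zero in each of these variables. Then $\sum_S\|\nabla v_S\|^2=\|\nabla v\|^2$ and $|S|\|v_S\|^2\leq2\|\nabla v_S\|^2$.

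Fix $i<j$. Let $v^0$ be the average of $v$ in $(z_i,z_j)$, and let $v^1=v-v^0$. We have $\int\phi_{ij}|v^0|^2d\gamma=0$. By \eqref{pair} and the Poincar\'e inequality, $\int|\phi_{ij}||v^1|^2d\gamma\leq C\|\nabla_{ij}v\|^2$. These terms add up to at most $Cn\|\nabla v\|^2$.

It remains to bound the cross terms. If $S$ contains neither $i$ nor $j$, then $\int\phi_{ij}v_S\bar v_{S'}d\gamma$ vanishes unless $S'=S\cup\{i,j\}$. In that case \eqref{pair} bounds it by $C\|v_S\|\|\nabla_{ij}v_{S'}\|$. By the Cauchy--Schwarz inequality, the sum over $i<j$ and $S$ is at most
\[
C\Big(n^2\sum_S(|S|+1)\|v_S\|^2\Big)^{1/2}\Big(\sum_{|S'|\geq2}\ \sum_{\{i,j\}\subset S'}\frac{\|\nabla_{ij}v_{S'}\|^2}{|S'|-1}\Big)^{1/2}\leq Cn\|\nabla v\|^2 .
\]
This proves \eqref{form}.
\end{proof}

\subsection{Case of a definite moment of inertia}
\begin{prop}\label{definite}
Assume that the quadratic form $\sum a_i|z_i|^2$ is definite on $\{\sum a_iz_i=0\}$. Then $\inf_{\nu>0}\lambda>0$.
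\end{prop}
The assumption holds when the $a_i$ are all positive or all negative. By the Cauchy--Schwarz inequality, it also holds when one vorticity has the sign opposite to all the others and exceeds their sum in absolute value. The proof combines the logarithmic functional of Nash \cite{Na} with the contraction argument of Hairer and Mattingly \cite{HM}.

\begin{proof}
For a suitable sign and $M$ large, $Q(z)=\pm\sum a_i|z_i|^2+M|\sum a_iz_i|^2$ is positive definite. Let $k_0=\Delta Q$, and let $\gamma_Q$ be the probability measure proportional to $e^{-Q}dz$. We work with viscosity $1$ and vorticities $a/\nu$. No constant below depends on $\nu$.

Multiply $K$ by a smooth radial cutoff which removes an $\varepsilon$-neighbourhood of the origin. The new drift $b^\varepsilon$ is smooth, bounded and divergence free, and $b^\varepsilon\cdot\nabla Q=0$. Let $f_t$ be the density at time $t$ of the corresponding version of \eqref{X}, started from $x\in\cZ$ with $Q(x)\leq4k_0$. Nash's inequality gives $f_t\leq C_nt^{-n}$ whatever the divergence free drift, and $\int Qf_t=Q(x)+k_0t$. So there is $\eta_0\in(0,1)$ such that $\gamma_Q(f_t\geq\eta_0)\geq\eta_0$ for $t\in[1/2,1]$.

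Put $\ell=\ln(f_t+\delta)$ with $\delta>0$, and $G(t)=\int\ell\,d\gamma_Q$. Since $\int b^\varepsilon\cdot\nabla\ell\,d\gamma_Q=0$,
\[
G'=\int\big(|\nabla\ell|^2+\nabla\ell\cdot\nabla Q\big)d\gamma_Q\geq C^{-1}\Var_{\gamma_Q}(\ell)-C .
\]
When $G\leq2\ln\eta_0$, the variance is at least $\eta_0G^2/4$. Hence $G'\geq G^2/C$ whenever $G\leq-C$ on $[1/2,1]$. This implies $G(1)\geq-C'$, uniformly in $\delta$ and $\varepsilon$.

If $\tilde f_t$ corresponds to a second such starting point, then $\ln(f_1\wedge\tilde f_1)\geq\ln f_1+\ln\tilde f_1-\ln C_n$. Jensen's inequality gives $\int f_1\wedge\tilde f_1\geq\eta$ for a constant $\eta\in(0,1)$. The truncated and true solutions coincide on $[0,1]$ with probability tending to one, so this bound persists at $\varepsilon=0$.

Let $P=P_{\ln2}$, so that $PQ=(Q+k_0)/2$. Write $\Sigma=Q(z)+Q(z')$ and consider the cost $1_{\{z\neq z'\}}(2+\theta\Sigma)$, with $\theta=\eta/k_0$. Under a maximal coupling of $P(z,\cdot)$ and $P(z',\cdot)$, the expected cost is at most $2-\eta+\theta\Sigma/2$ if $\Sigma\leq4k_0$, and at most $2+3\theta\Sigma/4$ otherwise. The cost is thus contracted by a factor $\varrho<1$ independent of $\nu$. It follows that $\|P^j(z,\cdot)-\mu_\infty\|_{TV}\leq C(1+Q(z))\varrho^j$. The lower bound in \eqref{speed} then gives $2^{-\lambda}\leq\varrho$.
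\end{proof}

\section{Slow convergence for three particles}\label{three}
\begin{thm}\label{slow}
Let $n=3$, and let the $a_i$ be non-zero with $1/a_1+1/a_2+1/a_3=0$, for instance $a=(2,2,-1)$. There is $C$, depending on $a$, such that for all small enough $\nu$,
\[
\lambda\leq C\,\nu\ln(1/\nu).
\]
\end{thm}

For such vorticities, the expanding triangles form an attracting curve of equilibria of the noiseless dynamics \eqref{Z}, modulo rigid motions. The noise needs a time of order $1/\nu$ to move along this curve. Since $Z$ is not reversible, this alone does not produce a small eigenvalue. We obtain one by estimating a trace from both sides.

Call \emph{shape} of $z$ its class modulo translations and rotations of the plane. By the symmetries of \eqref{Z}, the shape of $Z_t$ is a Markov process on a three dimensional space. Let $\bar p_t$ be its transition density, and set
\[
\mathcal T(t)=\iint\bar p_t(x,y)\,\bar p_t(y,x)\,dx\,dy .
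\]
This quantity does not depend on the reference measure or on the choice of coordinates.

\begin{proof}[Proof of Theorem \ref{slow}]
We need a space on which $P_t$ is Hilbert--Schmidt for every $t>0$, and we take $\mathcal H=L^2(e^{-|z|}dz)$. By \eqref{gauss} and \eqref{pt}, $\iint p_t(z,y)^2e^{|y|-|z|}dy\,dz<\infty$ for all $t>0$. Moreover,
\[
|P_tu(z)|\leq C\|u\|_{\mathcal H}\exp(e^{-t/2}|z|),\qquad t\geq1 .
\]
A generalized eigenspace of $P_t$ in $\mathcal H$, for a non-zero eigenvalue, is finite dimensional and stable under every $P_s$. Its elements can be written $u=P_{jt}u_j$ with $\|u_j\|_{\mathcal H}\leq C^j\|u\|_{\mathcal H}$. Choosing $jt$ of order $\ln(2+|z|^2)$ shows that it is a mode space. In particular it is contained in $L^2(\mu_\infty)$.

The functions of the shape form a closed stable subspace of $\mathcal H$. The restriction of $P_t$ to it is Hilbert--Schmidt, and the trace of its square is $\mathcal T(t)$. By Lidskii's theorem \cite{Si}, $\mathcal T(t)=1+\sum e^{-2\zeta t}$, where $-\zeta$ runs over some of the non-zero eigenvalues of $L$, with multiplicity. For $t\geq1$ and $\nu\leq1$, Lemma \ref{count} below gives
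\[
\mathcal T(t)\leq1+e^{-\lambda(2t-1)}\sum e^{-\re\zeta}\leq1+C\nu^{-12}e^{-\lambda(2t-1)} .
\]
By Lemma \ref{loops}, there is $\tau>0$ such that $\mathcal T(\tau/\nu)\geq2$ for all small $\nu$. Hence $\lambda(2\tau/\nu-1)\leq\ln(C\nu^{-12})$.
\end{proof}

\begin{lem}\label{count}
Let $\kappa=1+\max|a_i|/\nu$. If $-\zeta_1,\dots,-\zeta_N$ are the eigenvalues of $L$ on a mode space, repeated with multiplicity, then $\sum_ke^{-\re\zeta_k}\leq C_n\kappa^{4n}$.
\end{lem}
\begin{proof}
Norms are taken in $L^2(\gamma_\beta)$, and constants depend only on $n$. By \eqref{hardy},
\[
\frac\beta4\int|b\cdot z||u|^2d\gamma_\beta\leq\frac12\|\nabla u\|^2+C\beta\kappa\|u\|^2+C\beta^2\kappa^2\||z|u\|^2 .
\]
Choose $\beta=\epsilon_n\kappa^{-2}$ with $\epsilon_n$ small. The last term is then absorbed by the quadratic term of $U_\beta$, and Lemma \ref{energy} gives
\[
\re\langle Lu,u\rangle\leq-\tfrac12\|\nabla u\|^2+C\|u\|^2 .
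\]
Take an orthonormal basis $(e_k)$ of the mode space in which $L$ is triangular. Then $\langle Le_k,e_k\rangle=-\zeta_k$, so $\re\zeta_k\geq\frac12\|\nabla e_k\|^2-C$.

The Ornstein--Uhlenbeck operator $\mathcal N=-\Delta+\frac\beta2z\cdot\nabla$ has the eigenvalues $\frac\beta2(j_1+\dots+j_{2n})$ with $j_l\in\{0,1,\dots\}$. By Jensen's inequality for its spectral measures,
\[
\sum_ke^{-\re\zeta_k}\leq e^C\sum_k\langle e^{-\mathcal N/2}e_k,e_k\rangle\leq e^C\Tr e^{-\mathcal N/2}=e^C(1-e^{-\beta/4})^{-2n}\leq C_n\kappa^{4n}.\qedhere
\]
\end{proof}

\begin{lem}\label{loops}
Under the assumptions of Theorem \ref{slow}, there is $\tau>0$ such that $\mathcal T(\tau/\nu)\geq2$ for all small enough $\nu$.
\end{lem}
\begin{proof}
Here we keep $a$ fixed and use \eqref{Z} with viscosity $\nu$. Constants do not depend on $\nu$ or $\tau$. We take $\tau\leq1$ and $t=\tau/\nu$.

\emph{Step 1: local coordinates.} Let $s_i$ be the squared length of the side opposite to $z_i$, and let $\mathcal A$ be the signed area of the triangle. Near a non-degenerate triangle, $s=(s_1,s_2,s_3)$ is a chart for the shape. A direct computation gives Gr\"obli's equations
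\[
b\cdot\nabla s_1=F_1(s):=\frac{2a_1\mathcal A}\pi\Big(\frac1{s_2}-\frac1{s_3}\Big),
\]
and their cyclic permutations. The field $F$ is homogeneous of degree $0$. It conserves
\[
I=\sum_i\frac{s_i}{a_i}\qquad\text{and}\qquad H=\sum_i\frac{\ln s_i}{a_i},
\]
and $H$ is homogeneous of degree $0$ because $\sum1/a_i=0$.

The plane $\{I=0\}$ contains $(1,1,1)$. Choose $s^*$ in this plane, close to $(1,1,1)$ but not proportional to it. At $s^*$ the gradients of $I$ and $H$ are linearly independent. Both are orthogonal to $s^*$ and to $F(s^*)\neq0$. Hence $F(s^*)$ is a non-zero multiple of $s^*$. After choosing the orientation of the triangle and rescaling $s^*$, we may assume that $F(s^*)=s^*$.

Put $S=s_1+s_2+s_3$. Since $\nabla S\cdot s^*\neq0$, both $(H,I,S)$ and $(H,I/S,S)$ are charts near $s^*$. By homogeneity, $F_1+F_2+F_3=\psi(H,I/S)$ for a smooth function $\psi$. We use the coordinates
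\[
x=\big(H-H(s^*),\ I,\ S-\psi(H,0)\big),
\]
which vanish at $s^*$. The noiseless dynamics $\dot s=F(s)-s$ becomes $\dot x=f(x)$, where
\[
f(x)=\big(0,\,-x_2,\,-x_3+w(x)\big)
\]
and $w=\psi(H,I/S)-\psi(H,0)$ vanishes on $\{x_2=0\}$. Near $0$, the shape process has the generator
\[
\mathcal L=f\cdot\nabla+\nu\big(\Tr(A\nabla^2)+e\cdot\nabla\big),
\]
with $A$ and $e$ smooth and independent of $\nu$. The matrix $A$ is positive definite because $z\mapsto s$ is a submersion at non-degenerate triangles.

We extend these coefficients from a small ball $U=B(0,3\varrho)$ to $\R^3$. We take $A$ uniformly elliptic, and $A$ and $e$ bounded with all their derivatives. We take $w=x_2\tilde w(x)\chi(x_2/\delta)$, with $\tilde w$ and $\chi$ smooth and compactly supported and $\delta$ small. Then $|w|\leq C|x_2|$ and $|\partial_3w|\leq1/2$.

Let $\xi$ be the diffusion on $\R^3$ generated by $\mathcal L$, with semigroup $\tilde P_t$ and transition density $q_t>0$. Let $q_t^U\leq q_t$ be the density of $\xi$ killed on leaving $U$. Then $\bar p_t\geq q^U_t$ on $U\times U$.

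\emph{Step 2: a moment bound.} Let $x_0=(h,0,0)$. For $M_0$ large, the function $V=(x_1-h)^2+M_0x_2^2+x_3^2$ satisfies $f\cdot\nabla V\leq0$. Hence $\mathcal LV\leq C\nu(1+V)$. For every stopping time $\sigma\leq t$, it follows that
\begin{equation}\label{mom}
\E_x|\xi_\sigma-x_0|^2\leq C\big(|x-x_0|^2+\tau\big).
\end{equation}

\emph{Step 3: an entropy bound.} Drive two copies of $\xi$, started from $x$ and $x'$, by the same noise. Let $y_i(s)$ be the mean square difference of their $i$-th coordinates at time $s$. For small $\nu$, It\^o's formula gives
\[
(y_1+y_2)'\leq C\nu(y_1+y_2+y_3),\qquad y_3'\leq-\tfrac14y_3+C(y_1+y_2).
\]
The second inequality gives $y_3(s)\leq y_3(0)+4C\sup_{[0,s]}(y_1+y_2)$. Inserting this in the first and using Gronwall's lemma, we get $\sum y_i(s)\leq C|x-x'|^2$ for $s\leq1/\nu$. Therefore $|\nabla\tilde P_sg|^2\leq C\tilde P_s|\nabla g|^2$ for such $s$.

We now follow the proof of the log-Harnack inequality of R\"ockner and Wang \cite{RW}. Let $g\in C_c^\infty$ be real. Put $\ell_s=\ln\tilde P_{t-s}e^g$, $x(s)=x'+\frac st(x-x')$ and $Y_s^2=\tilde P_s|\nabla\ell_s|^2(x(s))$. Then
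\[
\frac d{ds}\tilde P_s\ell_s(x(s))\leq-\frac\nu CY_s^2+C\frac{|x-x'|}tY_s\leq C'\frac{|x-x'|^2}{\nu t^2}.
\]
Integration gives $\tilde P_tg(x)\leq\ln\tilde P_te^g(x')+C|x-x'|^2/\tau$. By the variational formula for the entropy,
\begin{equation}\label{logH}
\Ent\big(q_t(x,\cdot)\,|\,q_t(x',\cdot)\big)\leq C|x-x'|^2/\tau .
\end{equation}

\emph{Step 4: the contribution of one ball.} Let $x_0=(h,0,0)$ with $|h|\leq\varrho$, and let $\mu(dy)=q_t(x_0,y)dy$. By \eqref{mom}, there is a constant $M\geq1$ such that the ball $J=B(x_0,M\sqrt\tau)$ satisfies $\mu(J)\geq9/10$. We take $\tau$ so small that $M\sqrt\tau\leq\varrho$.

Let $x\in J$. By \eqref{logH}, $\int\ln^+\big(q_t(x_0,y)/q_t(x,y)\big)\mu(dy)\leq CM^2+1$. So there is a constant $\eta>0$ such that
\[
\mu\{y:q_t(x,y)<2\eta\,q_t(x_0,y)\}\leq1/20 .
\]
By \eqref{mom}, the probability of leaving $U$ before time $t$ satisfies $\int(q_t-q_t^U)(x,y)dy\leq CM^2\tau/\varrho^2$. For $\tau$ small, therefore,
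\[
\mu\{y:(q_t-q^U_t)(x,y)>\eta\,q_t(x_0,y)\}\leq\frac{CM^2\tau}{\eta\varrho^2}\leq\frac1{20}.
\]
Thus, for each $x\in J$, we have $q_t^U(x,y)\geq\eta\,q_t(x_0,y)$ outside a set of $\mu$-measure at most $1/10$.

The pairs $(x,y)\in J^2$ for which this inequality holds both for $(x,y)$ and for $(y,x)$ have $\mu\otimes\mu$-measure at least $0.81-0.2>1/2$. Consequently,
\[
\iint_{J\times J}\bar p_t(x,y)\bar p_t(y,x)\,dx\,dy\geq\eta^2/2 .
\]
As $h$ varies in $[-\varrho,\varrho]$, we find at least $\varrho/(M\sqrt\tau)$ disjoint such balls. Hence $\mathcal T(t)\geq\varrho\eta^2/(2M\sqrt\tau)$, which is at least $2$ if $\tau$ is small enough.
\end{proof}

\begin{rem}\label{more}
For every $n\geq3$, the infimum of $\lambda$ over non-zero vorticities is $0$. Indeed, if $a_4=\dots=a_n=0$, the first three vortices are autonomous. Their eigenfunctions are eigenfunctions of the whole system, so the bound of Theorem \ref{slow} holds.

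Now let $a^k\to a$ with $\nu$ fixed. The solutions started in $\cZ$ converge pathwise, since the limiting one has no collision. By equicontinuity and \eqref{gauss}, the kernels $p_1$ converge pointwise and with domination. So the operators $P_1$ converge in the Hilbert--Schmidt norm on $\mathcal H$. Their non-zero eigenvalues converge too, and therefore $\limsup\lambda(a^k)\leq\lambda(a)$.
\end{rem}

\begin{rem}
Three questions are left open. We have no matching lower bound in Theorem \ref{slow}, where we expect the true order to be $\nu$. We do not know whether $\lambda=1/2$ for all vorticities of one sign. Finally, \cite{GW} suggests that $\lambda$ stays bounded below in the mean-field scaling without the smallness that Proposition \ref{close} requires, but we have not proved this.
\end{rem}

\end{document}
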